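# Avoiding Heavy-Hexagon Defects without Losing Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

Large superconducting processors contain dead qubits and couplers, and the heavy-hexagon lattice offers few ways around them. Existing schemes for this lattice merge the affected stabilizers into super-stabilizers, which costs code distance, and they take two measurement cycles per round. In this work, we keep every stabilizer of the rotated surface code and move qubit states around the defects instead. For isolated defects of every type, including dead data qubits, we give explicit circuits that measure all stabilizers in one cycle and have circuit distance exactly $d$ in both bases. They keep distance 7 on the layout of `ibm_boston` with its two reported persistent defects removed. A second construction handles defect clusters. For holes of bounded size it needs only $(1+1/k+\varepsilon)d^2$ usable qubits with $k$ cycles per round, compared with about $5d^2/2$ in earlier heavy-hexagon schemes, and it has a threshold. The price is greater gate depth. All results are analytical.

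## 1 Introduction

Fault-tolerant quantum computation requires codes that grow with the processor, and a larger processor is more likely to contain defective components. The usual remedy cuts the stabilizers near a defect into gauge operators and multiplies these into super-stabilizers [1–4]. A super-stabilizer shortens logical error strings, so distance is lost.

The problem is harder on the heavy-hexagon lattice [5], where a qubit has only two or three neighbors. Kim and Kwon [6] placed the rotated surface code on $(5d^2+2d-5)/2$ such qubits. They reduced the time needed to measure a super-stabilizer from four cycles to two, and observed about 10% fewer logical errors per cycle on `ibm_boston`. However, their circuit has distance $\lceil d/2\rceil$ in one basis even without defects, and their super-stabilizers must not overlap. McLauchlan et al. [7] excluded defects on the same device using the dynamic compass code [8]. That code also uses about $5d^2/2$ qubits and two measurement layers per period. Splitting a check at a defect lowers one of its distances by two.

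In this work, we show that neither the second cycle nor the loss of distance is necessary. Three of every five qubits in these layouts hold no data, and we use them to move data and ancilla states without creating harmful correlated errors. We first construct a one-cycle circuit and add explicit detours around isolated defects. We then treat defect clusters, reduce the qubit count, and bound the logical error rate. To our knowledge, these are the first heavy-hexagon circuits that lose no distance to a dead data qubit.

## 2 Method

### 2.1 Rotated surface code and heavy-hexagon layout

The lattice has three kinds of sites:

- a *vertex* $V(r,j)$ in row $r$ and column $j$;
- an *edge site* $E(r,j)$, coupled to $V(r,j)$ and $V(r,j+1)$;
- for $r+j$ even, a *rung* $M(r,j)$, coupled to $V(r,j)$ and $V(r+1,j)$.

Let $d\ge3$ be odd. The data qubits are labeled $(r,j)$ with $1\le r,j\le d$, and $V(r,j)$ is the *home* of data qubit $(r,j)$. Let $P(r,j)$ be the set of data qubits in rows $r,r+1$ and columns $j,j+1$. The stabilizer generators, or checks, are

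$$X_{P(r,j)}\qquad(r+j\text{ even},\ 0\le r\le d,\ 1\le j\le d-1),$$

$$Z_{P(r,j)}\qquad(r+j\text{ odd},\ 1\le r\le d-1,\ 0\le j\le d).$$

The product of $Z$ along any row is a logical $Z$. The product of $X$ along any column is a logical $X$.

Our *patch* consists of the homes, the sites $E(r,j)$ with $1\le r\le d$ and $0\le j\le d$, the rungs with $1\le r\le d-1$ and $1\le j\le d+1$, and the vertices $V(r,d+1)$ with $2\le r\le d$. It contains

$$d^2+d(d+1)+\tfrac12(d^2-1)+(d-1)=\tfrac12(5d^2+4d-3)$$

qubits.

### 2.2 Round, cycle and circuit distance

Following Ref. [6], every check is measured in a *round*, and a *cycle* contains one simultaneous measurement. Our cycles reset the non-data qubits, apply layers of disjoint CNOT and SWAP gates on couplers, and measure the ancillas.

A memory experiment starts in a code state, runs $T$ rounds, and ends with one noiseless round. A *detector* compares consecutive outcomes of a check, with the first outcome compared to $+1$. A *fault* is a flipped measurement, or an arbitrary Pauli error on the qubits of one gate, wait or reset. The *circuit distance* is the least number of faults that causes a logical error and triggers no detector.

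### 2.3 Routing through idle qubits

We call the state held by a site a *token*, so a SWAP exchanges two tokens. In each round, every check has its own ancilla token. For an $X$ check it is prepared in $|+\rangle$, controls one CNOT to each data qubit of the check, and is measured in the $X$ basis. For a $Z$ check it is prepared in $|0\rangle$, is the target of the CNOTs, and is measured in the $Z$ basis.

An ancilla is *active* from its first CNOT to its last. All other non-data tokens are *idle*, including ancillas that have not started or have already finished. We call the circuit *admissible* if it obeys three rules.

- **(R1)** Every SWAP involves an idle token.
- **(R2)** The first two data qubits coupled to a weight-4 check lie in one row for an $X$ check, and in one column for a $Z$ check.
- **(R3)** If an $X$ check and a $Z$ check overlap, one finishes its CNOTs before the other starts.

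**Lemma 1.** *An admissible circuit measures the checks and has circuit distance exactly $d$ in both bases.*

The proof is in Supplementary Information A. Rule (R2) is the standard ordering against hook errors [9]. Rule (R1) adapts a result of Chiew et al. [10], who showed that swaps with dedicated routing qubits preserve fault tolerance. They did not treat defects or guarantee that a routing schedule exists. Here the ancillas themselves also serve as routing qubits.

### 2.4 Stabilizer measurement in one cycle

The rung $M=M(r,j)$ serves the $X$ check on $P(r,j)$ and the $Z$ check on $P(r,j-1)$, where these exist. Write $u=V(r,j)$ and $v=V(r+1,j)$. For a vertex $x$, let $x^-$ and $x^+$ be the edge sites to its left and right.

The *frame* of these two checks consists of those sites among $M,u,v,u^\pm,v^\pm$ that lie in the patch. For an $X$ check on the top boundary only $v,v^\pm$ are present, and on the bottom boundary only $u,u^\pm$. A check is *regular* if its frame and the homes of its data qubits all work. Otherwise it is *broken*. A dead coupler is treated as a defect of its edge site or rung.

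Table 1 measures all regular checks. Gates that touch an absent or dead site are omitted.

**Table 1.** Schedule for the regular checks. Arrows point from control to target.

| Layers | Gates | Applied at |
|---|---|---|
| 1 | SWAP$(x,x^-)$ | every home $x$ |
| 2, 3 | $u\to u^-$, then $u\to u^+$ | regular $X$ checks |
| 4, 5 | SWAP$(u,M)$, then SWAP$(M,v)$ | rungs serving a regular check |
| 6, 7 | $v\to v^-$, then $v\to v^+$ | regular $X$ checks |
| 8 | repeat layer 1 | |
| 9, 10 | $u\to M$, then $v\to M$ | regular $Z$ checks with $j\le d$ |
| 11 | SWAP$(x,x^+)$ | every home $x$ |
| 12 | SWAP$(u^-,u)$ and SWAP$(v^-,v)$ | regular $Z$ checks with $j\ge2$ |
| 13, 14 | $u\to M$, then $v\to M$ | regular $Z$ checks with $j\ge2$ |
| 15, 16 | repeat layer 12, then layer 11 | |

The $X$ ancilla crosses the rung and meets its data one row at a time. The $Z$ ancilla stays on the rung while its data pass by one column at a time. The two kinds of hook error therefore point in different directions, which avoids the halved distance of Ref. [6].

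### 2.5 Earlier approaches to defects

On the square lattice, LUCI [11] preserves the spacelike distance for isolated coupler and ancilla defects. Halma [12] does so for ancilla defects by routing with iSWAP gates. A dead data qubit is still handled by super-stabilizers, which cost one unit of distance in each basis [4]. On the hexagonal lattice, the scheme of Ref. [13] loses distance even to a dead coupler, and Ref. [6] regards some loss as unavoidable at this connectivity.

The closest idea to ours is DASH [14], which stretches checks around damaged regions of a spin-qubit array by physical shuttling. SWAP schedules with few ancillas were studied in Ref. [15]. Delaying readout so that $X$ and $Z$ checks share a measurement layer is used in Refs. [7, 16].

### 2.6 Detours on the heavy-hexagon lattice

If a home is dead, we store its data qubit on the adjacent rung. Both checks served by that rung are broken, so Table 1 never touches it.

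Each broken check is measured by a *detour* along a path of working sites, before Table 1 starts. A detour has three stages.

1. In one layer, every data token on the path is swapped onto the neighboring site off the path, which we call its *pocket*.
2. An unused token walks along the path by SWAPs, and does a CNOT with each data qubit of the check while next to it. It then walks to a rung and stops.
3. In one layer, the displaced data tokens return.

The finished ancilla is read out with all the others at the end of the cycle. Supplementary Information C lists the detours.

## 3 Results

### 3.1 Isolated defects

The *zone* of a defect consists of the defect, the paths and pockets of its detours, and the homes of the data qubits of its broken checks. Its vertices span at most three rows and six columns. We call a set of defects *isolated* if their zones are disjoint, lie in the patch, and contain no vertex of column $d+1$.

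**Theorem 1.** *For any number of isolated dead qubits and couplers, the patch supports a circuit that measures all $d^2-1$ checks in every cycle and has circuit distance $d$ in both bases. A cycle has 16 two-qubit layers without defects and at most 88 with defects.*

The method also applies to a real defect pattern with overlapping zones. Reference [6] identifies qubit 85 of `ibm_boston` as a persistent defect, and Ref. [7] excludes qubits 85 and 46.

**Proposition 1.** *On the 156-qubit layout of* `ibm_boston`, *the $d=7$ code can be measured in one cycle with circuit distance 7 in both bases. This takes 88 layers with qubit 85 removed, and 158 layers with qubits 85 and 46 removed.*

The proofs are in Supplementary Information C and D.

### 3.2 Defect clusters and qubit count

A graph is 2-connected if it stays connected after any one site is deleted. Draw $V(r,j)$ at the point $(j,r)$, and the other sites at the midpoints between their neighbors. A *tile* is a square of even side $w$ whose corner coordinates lie in $\mathbb Z+\frac14$. It contains $5w^2/2$ sites.

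**Theorem 2.** *Let $k\ge1$. In each case below there is an admissible circuit, and hence one of circuit distance $d$, with at most $k$ cycles per round.*

*(a) The defects are arbitrary, and the working lattice contains a 2-connected subgraph, other than a single loop, with*

$$n\ \ge\ d^2+\max\{3,\lceil(d^2-1)/k\rceil\}$$

*sites. A round has $O(d^2n^2)$ layers.*

*(b) There are an $m\times m$ array of tiles, a working subgraph $\Gamma$, and an integer $b\ge d/m$ with two properties. Every face of $\Gamma$ that meets the array is a disc bounded by a simple loop and has diameter less than $w$. Every tile contains at least $b^2+\max\{3,\lceil(b+1)^2/k\rceil\}$ sites of $\Gamma$. A round has $O(w^6)$ layers, independently of $d$, and uses only sites within distance $w$ of the array.*

*(c) The chip is a square of $(1+1/k+\varepsilon)d^2$ qubits, with $\varepsilon>0$. Every qubit and coupler is dead independently with probability $f\le f_0$, where $f_0>0$ depends only on $k$ and $\varepsilon$. The circuit exists with probability tending to one as $d\to\infty$, and a round has $O(\log^{12}d)$ layers.*

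The proof is in Supplementary Information E.

Apart from the minimum of three spare qubits, the count in (a) is optimal among circuits that leave $d^2$ data qubits unmeasured and read one qubit per check. Such a circuit obtains at most $k(n-d^2)$ outcomes in $k$ cycles.

In (b), suppose the holes have bounded size and $\Gamma$ omits at most a fraction $\varphi$ of every large tile. Choose $b$ large and $w$ as small as the count permits. For large $d$, the chip then needs

$$\frac{1+1/k+\varepsilon}{1-\varphi}\,d^2$$

qubits. Without defects this approaches $2d^2$ for one cycle, $3d^2/2$ for two cycles, and $d^2$ for many. With two cycles, the $5d^2/2$ qubits of the earlier schemes retain the full distance for any $\varphi<2/5$.

### 3.3 Logical error rate

Circuit distance does not account for the added gates, so we also bound the failure probability. Assume that any $s$ given locations are all faulty with probability at most $p^s$. The decoder returns a smallest set of faults consistent with the detectors.

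**Theorem 3.** *Consider an admissible circuit on $N$ qubits with $D$ layers per round, counting resets and measurements. There is an absolute constant $c$ such that a memory experiment of $T$ rounds fails with probability at most*

$$NDT\sum_{s\ge d}(cD)^s\,p^{\lceil s/2\rceil}.$$

The proof is in Supplementary Information B. In Theorems 1 and 2(b), $D$ is independent of $d$, so these families have a threshold of at least $(cD)^{-2}$. In Theorem 2(c), $D$ grows slowly with $d$, and we do not claim a threshold.

For fixed $d$, the failure probability is $O(p^{(d+1)/2})$. By contrast, a circuit of distance $\delta$ fails with probability $\Omega(p^{\lceil\delta/2\rceil})$ under depolarizing noise for any decoder. This is because the two halves of an undetected logical error trigger the same detectors.

At $d=7$, the circuit of Ref. [6] therefore fails with probability $\Omega(p^2)$, and any scheme that loses distance to a defect fails with probability $\Omega(p^3)$. The circuits of Proposition 1 fail with probability $O(p^4)$.

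## 4 Conclusion

Dead qubits and couplers on the heavy-hexagon lattice can be avoided with one measurement cycle per round and no loss of circuit distance. The same routing rules handle defect clusters and lower the qubit count below that of earlier heavy-hexagon schemes.

These gains cost depth. With three CZ gates per SWAP, a cycle has 32 CZ layers without defects and 216 with a dead data qubit. The circuits of Theorem 2 are much deeper. Our advantage in logical error rate is proved for sufficiently small $p$, with a decoder that we have not shown to be efficient. We do not claim an advantage at present hardware error rates. Locating the crossover requires simulation.

## Data and Code Availability

No experiments or simulations were performed. The circuits are specified in the text.

## Supplementary information

### A. Error propagation in admissible circuits

We prove Lemma 1 by following tokens rather than sites. Every SWAP then acts as the identity, and the usual one-ancilla circuit for each check remains. The gates of two checks commute if the checks are disjoint or have the same type. By (R3), the circuit therefore equals a sequence of complete check measurements.

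A Pauli fault inside a compiled CNOT or SWAP equals a Pauli error on its two tokens after the gate. It suffices to consider such errors.

An $X$ error spreads only from control to target. From a data token it reaches only $Z$ ancillas, and it spreads no further. It can thus reach other data qubits only if it starts on an $X$ ancilla.

Let such an ancilla visit $q_1,\dots,q_t$, where $t=2$ or $4$. An $X$ error on it after $i$ CNOTs produces $X_{q_{i+1}}\cdots X_{q_t}$. Up to the check itself, this equals

$$A_i=X_{q_1}\cdots X_{q_i}.$$

The operators $A_0$ and $A_t$ are stabilizers, so an error on an idle token leaves no $X$ error on the data. The operator $A_1$ acts on one qubit. For $t=4$, $A_2$ lies in one row by (R2), and $A_3$ is equivalent to $X_{q_4}$.

Now consider the $X$ part of the data error left by one fault.

- A single-qubit location involves at most one token that is not idle, and by (R1) so does a SWAP. The result is at most a single-qubit error or some $A_i$.
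- The $i$th CNOT of an $X$ check gives $I$, $X_{q_i}$, $A_i$, or $A_iX_{q_i}=A_{i-1}$.
- A CNOT of a $Z$ check gives at most a single-qubit error.

In every case the $X$ part lies in one row, up to stabilizers. By symmetry, the $Z$ part lies in one column.

If no detector is triggered, the final syndrome is trivial, so the total data error commutes with all checks. If it has a logical $X$ component, it anticommutes with the logical $Z$ on each of the $d$ rows. The error from one fault anticommutes with at most one of these, so at least $d$ faults occurred. Conversely, $d$ simultaneous $X$ errors along a column give an undetected logical error. Exchanging rows and columns treats logical $Z$. ∎

### B. Threshold of admissible circuits

We prove Theorem 3 by the cluster counting of Refs. [17, 18]. Call two locations adjacent if faults at them can trigger a common detector.

A detector depends only on faults in two consecutive rounds. In each round, these must affect one of the check's at most four data tokens, its ancilla, or the ancillas of the at most eight checks that overlap it. This gives at most $2\cdot13D=26D$ locations per detector.

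A location involves at most two tokens, each affecting at most nine checks in two rounds. It therefore affects at most 36 detectors, and the adjacency graph has degree at most $\Delta=936D$.

Let $F$ be the actual faults and $F'$ the decoder's answer. Split the locations of $F\cup F'$ into connected components. Different components share no detector, so $F$ and $F'$ trigger the same detectors within each component $K$. Minimality of $F'$ gives $|F'\cap K|\le|F\cap K|$. Hence at least half of $K$ is actually faulty.

If decoding fails, the product of $F$ and $F'$ on some component $K$ is an undetected logical error. Lemma 1 gives $|K|\ge d$.

There are at most $NDT(e\Delta)^s$ connected sets of $s$ locations. Each has at least half of its locations faulty with probability at most $2^sp^{\lceil s/2\rceil}$. Summing over $s\ge d$ proves the bound with $c=1872e$. ∎

### C. Gate timeline of the detours

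**Regular checks.** Suppose that, before layer 1, the data tokens are in their storage positions and every finished ancilla is on a rung. All other non-data tokens are unused. Unused tokens are interchangeable, because we can choose their preparation bases by tracing the schedule backwards.

Layer 1 swaps data with unused tokens on edge sites. In the frame of a regular check, $u$ and $v$ then hold unused tokens. The token on $u$ is the $X$ ancilla and the token on $v$ is the $Z$ ancilla, whenever these checks are regular. On the top boundary, the token on $v$ is the $X$ ancilla. A vertex belongs to at most one frame, so all these tokens are distinct.

The data of a regular $X$ check are now on $u^\pm$ and $v^\pm$. Layers 2 to 7 couple its ancilla to the upper row and then the lower row. Layers 4 and 5 swap it only with idle tokens. They also move the $Z$ ancilla to $M$, and move the former occupant of $M$ to $u$. That former occupant takes part in no later CNOT.

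Layer 8 returns the data, and layers 9 and 10 couple column $j$ to the $Z$ ancilla. Layer 11 leaves idle tokens on $u$ and $v$, with the data of column $j-1$ on $u^-$ and $v^-$. Layers 12 to 14 bring that column in and couple it. Layers 15 and 16 return the data.

The gates in each layer are disjoint, and all $X$ checks finish before any $Z$ check starts. Thus Table 1 obeys (R1)–(R3).

**Reduction to three defects.** Consider the maps

$$(r,j)\mapsto(r_0+r,\ j_0+j)\quad(r_0+j_0\text{ even}),\qquad (r,j)\mapsto(r_0-r,\ j_0+j)\quad(r_0+j_0\text{ odd}).$$

They preserve the lattice, rows, columns, check types and frames. It therefore suffices to treat a dead $V(0,0)$, $E(0,0)$ or $M(0,0)$.

A dead $V(0,0)$ breaks the four checks containing $(0,0)$, and this data qubit is stored on $M(0,0)$. A dead $E(0,0)$ breaks the four checks served by $M(0,0)$ and $M(-1,1)$. A dead $M(0,0)$ breaks the two checks it serves.

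**Paths.** Let $W$ be the following path.

| Position | Site | Pocket |
|---|---|---|
| 0 | $M(0,0)$ | |
| 1 | $V(1,0)$ | $E(1,-1)$ |
| 2 | $E(1,0)$ | |
| 3 | $V(1,1)$ | $M(1,1)$ |
| 4 | $E(1,1)$ | |
| 5 | $V(1,2)$ | $E(1,2)$ |
| 6 | $M(0,2)$ | |
| 7 | $V(0,2)$ | $E(0,2)$ |
| 8 | $E(0,1)$ | |
| 9 | $V(0,1)$ | $E(0,0)$ |
| 10 | $M(-1,1)$ | |
| 11 | $V(-1,1)$ | $E(-1,1)$ |
| 12 | $E(-1,0)$ | |

The path $W'$ follows $W$ up to position 9, but uses $M(-1,1)$ as the pocket there and has $E(0,0)$ at position 10. We write $W[s,t]$ for the part from position $s$ to position $t$. Only data tokens on that part are moved to their pockets. We also use the lattice symmetries

$$\mu(r,j)=(r,-j),\qquad \rho(r,j)=(-r,1-j).$$

**Table 2.** Detours, in order of execution for each defect. The entry $(r,j)_s$ denotes a CNOT with data qubit $(r,j)$ while the ancilla is at position $s$. The ancilla starts at the position of its first CNOT.

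| No. | Dead site | Check | Path | CNOTs in order | Final rung (position) | Layers |
|---|---|---|---|---|---|---|
| 1 | $V(0,0)$ | $Z_{P(-1,0)}$ | $W[1,12]$ | $(0,0)_1,\ (-1,0)_{12},\ (-1,1)_{11},\ (0,1)_9$ | $M(-1,1)$ (10) | 21 |
| 2 | $V(0,0)$ | $X_{P(0,0)}$ | $W[1,8]$ | $(1,1)_3,\ (1,0)_1,\ (0,0)_1,\ (0,1)_8$ | $M(0,2)$ (6) | 17 |
| 3 | $V(0,0)$ | $X_{P(-1,-1)}$ | $\mu W[1,12]$ | $(0,0)_1,\ (0,-1)_9,\ (-1,0)_{12},\ (-1,-1)_{11}$ | $M(-1,-1)$ (10) | 19 |
| 4 | $V(0,0)$ | $Z_{P(0,-1)}$ | $\mu W[1,8]$ | $(0,0)_1,\ (1,0)_1,\ (1,-1)_3,\ (0,-1)_8$ | $M(0,-2)$ (6) | 15 |
| 5 | $E(0,0)$ | $X_{P(0,0)}$ | $W[0,8]$ | $(1,1)_3,\ (1,0)_1,\ (0,0)_0,\ (0,1)_8$ | $M(0,2)$ (6) | 19 |
| 6 | $E(0,0)$ | $Z_{P(0,-1)}$ | $\mu W[0,8]$ | $(0,-1)_8,\ (1,-1)_3,\ (1,0)_1,\ (0,0)_0$ | $M(0,0)$ (0) | 14 |
| 7 | $E(0,0)$ | $X_{P(-1,1)}$ | $\rho\mu W[0,8]$ | $(-1,2)_3,\ (-1,1)_1,\ (0,1)_0,\ (0,2)_8$ | $M(-1,3)$ (6) | 19 |
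| 8 | $E(0,0)$ | $Z_{P(-1,0)}$ | $\rho W[0,8]$ | $(0,0)_8,\ (-1,0)_3,\ (-1,1)_1,\ (0,1)_0$ | $M(-1,1)$ (0) | 14 |
| 9 | $M(0,0)$ | $X_{P(0,0)}$ | $W'[2,10]$ | $(0,0)_{10},\ (0,1)_9,\ (1,1)_3,\ (1,0)_2$ | $M(0,2)$ (6) | 18 |
| 10 | $M(0,0)$ | $Z_{P(0,-1)}$ | $\mu W'[2,10]$ | $(0,0)_{10},\ (1,0)_2,\ (1,-1)_3,\ (0,-1)_9$ | $M(0,-2)$ (6) | 24 |

In each row, the path and its pockets avoid the dead site, and no pocket initially holds data. Every listed data token is adjacent to the listed position, either in its pocket or just beyond an end of the path. The ancilla moves only through idle tokens, and the CNOT order obeys (R2).

No final rung lies on the path or in a pocket of a later detour for the same defect. Each detour therefore finds an unused token at its starting position, and all finished ancillas remain on distinct rungs. This is the condition assumed above for Table 1.

Detours for one defect run in sequence, and detours in disjoint zones run in parallel. All precede Table 1, so (R3) holds. The circuit is admissible, and Lemma 1 gives its distance.

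A detour takes one layer per step of its walk, four CNOT layers, and two layers for moving the data. The totals for the three defects are 72, 66 and 42 layers. Adding the 16 layers of Table 1 proves Theorem 1. ∎

### D. Qubit layout on `ibm_boston`

The device has rows $r=0,\dots,7$ of 16 qubits each. In its standard numbering, $V(r,j)$ is qubit $20r+2j-1$ and $E(r,j)$ is qubit $20r+2j$. The 135 sites of the $d=7$ patch fit in rows 1 to 7. Qubit 85 is $V(4,3)$, which is isolated, so Theorem 1 gives the first claim of Proposition 1.

Qubit 46 is $E(2,3)$. Place detours 1–4 by $(r,j)\mapsto(4-r,3+j)$, and detours 5–8 by $(r,j)\mapsto(2-r,3+j)$. They measure eight distinct checks and avoid both dead sites. Detours 5 and 6 use the pockets $M(0,4)$ and $M(0,2)$, which lie on the chip just outside the patch.

Only detour 8 needs a change. Its path is

$$M(2,4),\ V(3,4),\ E(3,3),\ V(3,3),\ E(3,2),\ V(3,2),\ M(2,2),\ V(2,2),\ E(2,2),$$

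and the pocket $M(3,3)$ now stores data qubit $(4,3)$. We clear this path in three layers instead.

1. Data $(3,1)$, $(3,2)$, $(3,3)$ and $(2,2)$ move one site left, and $(3,4)$ moves one site right.
2. Data $(3,2)$ and $(3,3)$ move one more site left.
3. Data $(3,3)$ moves left onto $E(3,1)$.

Every move is a SWAP with an idle token. The ancilla now meets $(3,3)$ at position 5 instead of position 3, and the three layers are reversed afterwards. This adds four layers.

Run the detours in the order 5, 6, 7, 1, 2, 3, 4, 8. Their final rungs are

$$M(1,5),\ M(1,3),\ M(2,6),\ M(4,4),\ M(3,5),\ M(4,2),\ M(3,1),\ M(2,4),$$

and none is touched by a later detour. The argument of Section C applies, with $16+72+66+4=158$ layers. ∎

### E. Handling defect clusters

We need a sliding-puzzle lemma. General results of this kind are due to Wilson [19] and to Kornhauser, Miller and Spirakis [20]. The following special case has a short proof.

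**Lemma 2.** *Let $R$ be a 2-connected subgraph of the lattice with $n$ sites, other than a single loop. Let $a,q,h,h'$ be distinct tokens in $R$, with $h$ and $h'$ idle. Then $O(n^2)$ SWAPs in $R$, each involving $h$ or $h'$, make $a$ and $q$ adjacent.*

*Proof.* By 2-connectivity, some simple loop $C$ passes through $a$ and $q$.

We first bring $h$ onto $C$. If it is not there, Menger's theorem gives two paths from $h$ to $C$ that share only their start and meet $C$ only at their distinct ends. If one end holds neither $a$ nor $q$, slide $h$ along that path. Otherwise the two paths and an arc of $C$ form a loop through $a$, $q$ and $h$, which we take as $C$.

Next we bring $h'$ to a site $z\notin C$ adjacent to some $y\in C$. If $h'$ is off $C$, slide it along a shortest path to $C$ and stop one site short.

Suppose instead that $h'$ is on $C$. The loop has no chord, because every coupler has an end of degree two. Since $R\ne C$, some $y\in C$ has a neighbor $z\notin C$ in $R$. Slide $h'$ along $C$ to $y$ and then to $z$. In both cases $a$, $q$ and $h$ remain on $C$.

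Sliding $h$ around $C$ advances every other token on $C$ by one site per $|C|-1$ SWAPs. Do this until $a$ is on $y$, and then swap $a$ with $h'$. Continue until $q$ is on $y$. ∎

**Proof of Theorem 2(a).** Place the data anywhere in the subgraph. In each cycle, process up to $\lceil(d^2-1)/k\rceil$ checks one after another, each with its own ancilla.

For each data qubit of a check, in an order obeying (R2), apply Lemma 2, do the CNOT, and reverse the SWAPs. There are at least three non-data tokens and at most one is active, so the two idle tokens exist. The circuit is admissible and has $O(d^2n^2)$ layers. ∎

**Proof of Theorem 2(b).** Divide the data into blocks of size at most $b\times b$, and store each block on sites of $\Gamma$ in the corresponding tile. Assign each check to a tile holding one of its data qubits. A tile receives at most $(b+1)^2$ checks, so its own non-data tokens suffice to measure them in $k$ cycles.

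For a given tile, let $Q$ be the open rectangle formed by it and its at most eight neighbors in the array. Let $R$ be the union of the boundary loops of all faces that meet $Q$. Then $R$ contains every site of $\Gamma$ in $Q$, and hence all tokens needed for the tile's checks.

Any two of these faces can be joined by a curve in $Q$ that avoids all sites. Consecutive faces along the curve share a coupler. The union of two 2-connected graphs that share a coupler is 2-connected, so $R$ is 2-connected. At least two faces meet $Q$, so $R$ is not a single loop.

The procedure of (a) therefore works inside $R$, and it restores all positions after each CNOT. The graph $R$ has $O(w^2)$ sites and the tile has $O(w^2)$ checks, so the tile needs $O(w^6)$ layers.

Finally, $R$ extends less than $w$ beyond $Q$. Tiles whose indices agree modulo 5 in both directions thus have disjoint graphs $R$ and can run in parallel. Running these 25 classes in sequence within each cycle completes the proof. ∎

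**Proof of Theorem 2(c).** Imagine the defects sampled on the whole infinite lattice. Call a hexagon *bad* if one of its 12 sites or 12 couplers is dead. A *cluster* is a connected component of bad hexagons, and its *filling* is the cluster together with all regions it encloses.

Three hexagons meet at each vertex, so the filling of a finite cluster is a disc bounded by a simple loop. That loop works, because it borders hexagons that are not bad. Two fillings are disjoint or nested, and every defect lies strictly inside a cluster. Let $\Gamma$ be the lattice with the interiors of all fillings deleted.

Hexagons of the same color in the proper three-coloring are disjoint. Hence $s$ given hexagons are all bad with probability at most $(24f)^{s/3}$. At most $(6e)^s$ connected sets of $s$ hexagons contain a given hexagon. Put $\lambda=6e(24f)^{1/3}$, and take $f_0$ small enough that $\lambda\le e^{-3}$. All clusters are then finite almost surely.

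A cluster of size $s$ whose filling contains a given hexagon passes within distance $O(s)$ of it. Such a cluster therefore exists with probability $O(s^2\lambda^s)$.

Set $s_0=\lceil\ln d\rceil$ and $w=2\lceil\ln^2d\rceil$. A union bound over the $O(d^2)$ hexagons of the chip shows that, with probability tending to one, every filling that meets the chip comes from a cluster of size below $s_0$. The face condition of (b) then holds for large $d$.

Now fix $\eta>0$. For each site, consider the event that it lies inside the filling of a cluster of size below $s_0$. Its probability is $O(\sum_s s^2\lambda^s)$, which is at most $\eta$ for small $f_0$. The event depends only on components within distance $O(s_0)$.

The sites of a tile can therefore be split into $O(s_0^2)$ classes, each consisting of $\Omega(\ln^2d)$ sites with independent events. By Hoeffding's inequality, more than a fraction $2\eta$ of the events in a class occur with probability $\exp[-\Omega(\eta^2\ln^2d)]$. A union bound shows that, with probability tending to one, every tile keeps at least a fraction $1-2\eta$ of its sites.

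Choose the largest $b$ that this count allows in (b), and put $m=\lceil d/b\rceil$. The array and its margin contain

$$\tfrac52(m+2)^2w^2=\frac{1+1/k+o(1)}{1-2\eta}\,d^2$$

sites, which fit on the chip for small $\eta$ and large $d$. Part (b) gives a circuit with $O(w^6)=O(\log^{12}d)$ layers per round. ∎
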